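\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\OutIsom}{OutIsom}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\defeq}{\overset{\mathrm{def}}{=}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[thm]
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

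\title[Families preserving automorphisms and $l$-quasi-number fields]{Families preserving automorphisms and the Neukirch-Uchida theorem for $l$-quasi-number fields: short proofs via group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minamide, Sawada, and Tsujimura showed that an automorphism of a nonabelian free pro-$p$ normal closed subgroup of a profinite group $G$ is conjugation by an element of $G$ as soon as it moves every pro-cyclic subgroup to a $G$-conjugate. From this they derived a Neukirch-Uchida theorem for pairs of $l$-quasi-number fields, that is, algebraic extensions of $\Q$ whose Galois closures have degree not divisible by $l^\infty$. We give short, mutually independent proofs of these two theorems. The first comes down to the choice of one idempotent in the group ring of a finite group. The second uses only class field theory, Tchebotarev's density theorem over $\Q$, Kummer theory, and the computation of one commutator. Both proofs give more. In the first theorem the subgroup may be any pseudo-$p$-free group, and in the second only one of the two fields has to be an $l$-quasi-number field. The latter answers a question of the three authors.
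\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In this paper, homomorphisms of profinite groups are continuous, algebraic extensions of $\Q$ lie in a fixed algebraic closure $\overline{\Q}$, and $p$, $l$ are prime numbers. Let $G$ be a profinite group; $F\subseteq G$ a normal closed subgroup. Following Minamide-Sawada-Tsujimura \cite{MST}, we call an automorphism $\alpha$ of $F$ \textit{families preserving in $G$} if $\alpha(I)$ is a $G$-conjugate of $I$ for every pro-cyclic subgroup $I\subseteq F$. The case $F=G$ was studied by Jarden-Ritter \cite{JR}, whose results show that such an automorphism is inner when $F$ is \textit{pseudo-$p$-free} [cf.\ Definition \ref{pseudo}]. The first of the two main results of \cite{MST} allows an arbitrary ambient group [cf.\ \cite{MST}, Theorem A]:

\begin{thm}[Minamide-Sawada-Tsujimura]\label{MSTA}
If $F$ is a nonabelian free pro-$p$ group, then every automorphism of $F$ that is families preserving in $G$ is conjugation by an element of $G$.
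\end{thm}

The proof in \cite{MST} rests on properties of cuspidal inertia subgroups of hyperbolic curves, which are followed through the whole tower of coverings. We replace it by an elementary argument. Since nonabelian free pro-$p$ groups are pseudo-$p$-free [cf.\ Lemma \ref{free}], the resulting statement contains Theorem \ref{MSTA} [cf.\ Theorem \ref{fp}]:

\begin{introthm}\label{thmA}
If $F$ is pseudo-$p$-free, then every automorphism of $F$ that is families preserving in $G$ is conjugation by an element of $G$.
\end{introthm}

As in \cite{JR}, we work with a copy of $\Z_p[F/N]$ in the abelianization of a normal open subgroup $N\subseteq F$. The additional difficulty is that $G$ may act on this abelianization through an infinite group. We avoid it by passing from an element to its \textit{annihilator} in $\Z_p[F/N]$, a ring on which $G$ acts through the finite group $\Aut(F/N)$.

We turn to arithmetic. The theorem of Neukirch and Uchida [cf.\ \cite{N}; \cite{U}; \cite{NSW}, Chapter XII] says that isomorphisms between absolute Galois groups of number fields come from isomorphisms of fields. An algebraic extension $K$ of $\Q$ is called an \textit{$l$-quasi-number field} if the supernatural degree over $\Q$ of its Galois closure is not divisible by $l^\infty$. The second main result of \cite{MST} extends the theorem to these fields [cf.\ \cite{MST}, Theorem D]:

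\begin{thm}[Minamide-Sawada-Tsujimura]\label{MSTD}
If $K_1$ and $K_2$ are $l$-quasi-number fields for the same $l$, then passage to absolute Galois groups gives a bijection
\[
\Isom(K_2,K_1)\overset{\sim}{\to}\OutIsom(G_{K_1},G_{K_2}).
\]
\end{thm}

Our principal aim is a direct proof of Theorem \ref{MSTD}. The proof makes no use of the hypothesis on $K_2$, and so it yields the following [cf.\ Theorem \ref{main}; Corollary \ref{bij}]:

\begin{introthm}\label{thmB}
Let $K$ be an $l$-quasi-number field. Then every injective homomorphism $\varphi:G_K\hookrightarrow G_\Q$ is conjugation by a unique element of $G_\Q$.
\end{introthm}

\begin{introcor}\label{corC}
The conclusion of Theorem \ref{MSTD} holds whenever $K_1$ is an $l$-quasi-number field and $K_2$ is any algebraic extension of $\Q$.
\end{introcor}

In particular, the two fields may be quasi-number fields for different primes. This was left open in \cite{MST}, Remark 4.12.1.

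The proof of Theorem \ref{thmB} starts from the observation that $G_K$ contains all the $l$-elements of some \textit{open} subgroup $U\subseteq G_\Q$. It then has two steps.
\begin{itemize}
\item For every $l$-element $x\in U$, the element $\varphi(x)$ is conjugate to $x$ in $G_\Q$. As $U$ is open, the usual density theorem of Tchebotarev reduces this to a statement about one decomposition subgroup.
\item Let $V\subseteq U$ be open and normal in $G_\Q$. Kummer theory gives a quotient $(\Z/l^2\Z)[G_\Q/V]$ of $V$. If $x$ is an $l$-element that lifts $1$, then the first step, applied to $x$ and to the $l$-parts of its commutators with elements of $G_K$, shows that $\varphi$ is a conjugation modulo $V$.
\end{itemize}

Several ideas here are taken from earlier work. The recognition of decomposition subgroups by Brauer groups [cf.\ Lemma \ref{neukirch}] is due to Neukirch \cite{N}. Combining it with a density theorem in order to control pro-$l$ pro-cyclic subgroups is the strategy of \cite{MST}, \S 4. The use of a group ring as a Galois group in the last step goes back to Uchida \cite{U}. Solomatin \cite{So} has recently given a version of that step for number fields, in which the group ring is obtained by Kummer theory from a split prime, as it is in Lemma \ref{kummer}.

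The simplification comes from working with single $l$-elements of $U$, so that the density theorem and Kummer theory are applied only to number fields. The proof of Theorem \ref{MSTD} in \cite{MST} needs, in addition to Neukirch's argument, Theorem \ref{MSTA}; earlier theorems on the internal indecomposability of Galois groups; free pro-$l$ normal subgroups in quotients of $G_\Q$ [\cite{MST}, Proposition 3.2]; a density statement over fields of infinite degree [\cite{MST}, Proposition 4.7]; a comparison of maximal unramified subfields [\cite{MST}, Proposition 4.9]; and the construction of $\varphi$-stable normal subgroups [\cite{MST}, Lemma 4.11]. We need none of these, apart from one small local fact proved in Lemma \ref{local}, (i). The other applications of Theorem \ref{MSTA} given in \cite{MST}, \S 3, are not revisited here.

The paper has three sections. In \S 1, we prove Theorem \ref{thmA}. In \S 2, we prove three lemmas on $G_\Q$, all of them classical in substance. In \S 3, we deduce Theorem \ref{thmB} and Corollary \ref{corC}. Neither \S 2 nor \S 3 depends on \S 1.

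\section*{Notations and conventions}

\textbf{Groups:} Let $G$ be a profinite group. Indices of closed subgroups are supernatural numbers. We write $G'$ for the closure of the commutator subgroup; $G''\defeq(G')'$; $G^{\ab}\defeq G/G'$; $G^{\ab,p}$ for the maximal pro-$p$ quotient of $G^{\ab}$; $\langle x\rangle$ for the closed subgroup generated by $x\in G$.

We call $x$ an \textit{$l$-element} if $\langle x\rangle$ is pro-$l$. The \textit{$l$-part} of any $x\in G$ is the $l$-element $x_l\defeq x^{\epsilon}$, where $\epsilon\in\widehat{\Z}$ is the idempotent of the factor $\Z_l$. Homomorphisms commute with $x\mapsto x_l$, and $x_l=x$ if $x$ is an $l$-element.

We write $\Isom(G_1,G_2)$ for the set of isomorphisms $G_1\overset{\sim}{\to}G_2$, and $\OutIsom(G_1,G_2)$ for its quotient by the inner automorphisms of $G_2$.

\textbf{Fields:} We write $G_K$ and $\Br(K)$ for the absolute Galois group and the Brauer group of a field $K$; $\Isom(K_2,K_1)$ for the set of field isomorphisms $K_2\overset{\sim}{\to}K_1$; $\mu_n\subseteq\overline{\Q}$ for the group of $n$-th roots of unity; $\chi:G_\Q\to\Z_l^\times$ for the $l$-adic cyclotomic character. We put
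\[
G_0\defeq G_{\Q(\mu_{l^2})}.
\]
[The exponent $2$ lets us treat $l=2$ along with the other primes: the field $\Q(\mu_{l^2})$ is totally imaginary, and $1\neq-1$ in $\Z/l^2\Z$.]

\textbf{Places:} A \textit{place} is a nonarchimedean place of $\overline{\Q}$, and a \textit{prime} of a number field is a finite prime. For a place $v$, we write $p_v$ for its residue characteristic, and $P_v\subseteq I_v\subseteq D_v\subseteq G_\Q$ for its wild inertia, inertia, and decomposition subgroups. Recall that $D_v\cong G_{\Q_{p_v}}$, that $P_v$ is pro-$p_v$, that $I_v/P_v\cong\prod_{q\neq p_v}\Z_q(1)$ as a $D_v$-module, and that $D_v/I_v\cong\widehat{\Z}$ is generated by the Frobenius element. In particular, $D_v'\subseteq I_v$ and $D_v''\subseteq P_v$.

\section{Families preserving automorphisms of pseudo-$p$-free groups}

This section contains the proof of Theorem \ref{thmA}. We use the definition of Jarden-Ritter in the following equivalent form.

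\begin{defi}[cf.\ \cite{JR}; \cite{MST}, Introduction]\label{pseudo}
A profinite group $F$ is \textit{pseudo-$p$-free} if, for every normal open subgroup $N\subseteq F$, the $\Z_p[F/N]$-module $N^{\ab,p}$ contains an element whose annihilator is zero.
\end{defi}

\begin{lem}\label{free}
A nonabelian free pro-$p$ group $F$ [of any rank] is pseudo-$p$-free.
\end{lem}

\begin{proof}
Let $N\subseteq F$ be a normal open subgroup; $\Gamma\defeq F/N$. All but finitely many members of a basis of $F$ converging to $1$ lie in $N$. Hence $F\twoheadrightarrow\Gamma$ factors through a free pro-$p$ quotient of finite rank $d\ge2$. Any lift of an element with zero annihilator has zero annihilator, so we may assume that $F$ has rank $d$. Then $N$ is the pro-$p$ completion of the fundamental group of the Cayley graph of $\Gamma$ on the $d$ generators. The chain complex of this graph gives the standard exact sequence
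\[
0\to N^{\ab}\to\Z_p[\Gamma]^{d}\to\Z_p[\Gamma]\to\Z_p\to0.
\]
By Maschke's theorem, $N^{\ab}\otimes_{\Z_p}\Q_p\cong\Q_p\oplus\Q_p[\Gamma]^{d-1}$ [Gasch\"utz's formula], and the lemma follows.
\end{proof}

\begin{lem}\label{idem}
Let $\Gamma$ be a finite group; $C\subseteq\Gamma$ a subgroup. Then there is an idempotent $f\in\Q[\Gamma]$ with the following property: if $\beta\in\Aut(\Gamma)$ satisfies $(1-\beta(f))f=0$, then $\beta(\gamma)\in\gamma C$ for every $\gamma\in\Gamma$ that does not normalize $C$.
\end{lem}

\begin{proof}
Put $e\defeq\frac{1}{\#C}\sum_{c\in C}c$ and, for $r\in\Q[\Gamma]$,
\[
f_r\defeq e+(1-e)re.
\]
Since $f_se=f_s$ and $ef_r=e$, we have $f_sf_r=f_s$ for all $r,s$. In particular, $f_r$ is an idempotent. For each $\beta\in\Aut(\Gamma)$, consider the polynomial map
\[
T_\beta:\Q[\Gamma]\to\Q[\Gamma],\qquad r\mapsto(1-\beta(f_r))f_r.
\]
As $\Q$ is infinite and $\Aut(\Gamma)$ is finite, there is a point $r_0$ at which only the identically zero $T_\beta$ vanish. We take $f\defeq f_{r_0}$.

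Suppose that $(1-\beta(f))f=0$, so that $T_\beta$ vanishes identically. At $r=0$, this gives $\beta(e)e=e$. Comparing supports, we get $\beta(C)=C$, that is, $\beta(e)=e$. Hence $\beta(f_r)=f_{\beta(r)}$, and for $\gamma\in\Gamma$ we have
\[
0=T_\beta(\gamma)=f_\gamma-f_{\beta(\gamma)}=(1-e)(\gamma e-\beta(\gamma)e).
\]
Thus $\gamma e-\beta(\gamma)e$ is invariant under left multiplication by $C$. If $\beta(\gamma)\notin\gamma C$, then its coefficients are positive exactly on $\gamma C$. In that case $C\gamma C=\gamma C$, so $\gamma$ normalizes $C$.
\end{proof}

\begin{thm}\label{fp}
Let $G$ be a profinite group; $F\subseteq G$ a pseudo-$p$-free normal closed subgroup. If $\alpha\in\Aut(F)$ is families preserving in $G$, then there is $g\in G$ such that $\alpha(y)=gyg^{-1}$ for all $y\in F$.
\end{thm}

\begin{proof}
The set $\mathcal{N}$ of proper open subgroups of $F$ that are normal in $G$ is a base of neighborhoods of $1$ in $F$. Since $\alpha$ is families preserving in $G$, it maps each member of $\mathcal{N}$ onto itself. The sets
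\[
\{g\in G\mid g^{-1}\alpha(y)g\in yM\text{ for all }y\in F\}\qquad(M\in\mathcal{N})
\]
are closed and decrease with $M$. By compactness, it suffices to show that each is nonempty.

Fix $M\in\mathcal{N}$, and take $u\in M$ whose image in $M^{\ab,p}$ has zero annihilator. A nontrivial element of $F/M$ cannot act on this image by a scalar, so $\langle u\rangle$ is not normal in $F$. As $\langle u\rangle$ is an intersection of open subgroups of $M$, some open subgroup $C\subseteq M$ is not normal in $F$. Choose $N\in\mathcal{N}$ inside $C$, and let $f$ be the idempotent that Lemma \ref{idem} attaches to $C/N\subseteq F/N$. Let $z\in N^{\ab,p}\otimes_{\Z_p}\Q_p$ have zero annihilator in $\Q_p[F/N]$, and let $x\in N$ be an element whose image $\xi$ in this vector space is a nonzero integer multiple of $fz$.

By hypothesis, there is $g\in G$ such that the automorphism $\beta:y\mapsto g^{-1}\alpha(y)g$ of $F$ maps $\langle x\rangle$ onto itself. It preserves $N$, and $\beta(\xi)\in\Z_p^\times\xi$. Applying $\beta$ to the equation $(1-f)\xi=0$, we get $(1-\beta(f))fz=0$, hence $(1-\beta(f))f=0$. By the choice of $f$, we have $\beta(y)\in yC\subseteq yM$ for all $y\in F$ outside the normalizer of $C$. The complement of a proper subgroup generates the whole group, so $\beta$ induces the identity on $F/M$, as required.
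\end{proof}

\begin{rem}
In \cite{MST}, Theorem 2.3, where $F$ is pro-$p$, conjugacy of $\alpha(I)$ and $I$ is assumed only for those pro-cyclic $I$ that lie in some open $N\subseteq F$, normal in $G$, but not in its Frattini subgroup $\Phi(N)$. Theorem \ref{fp} covers this version as well, because every $I\neq\{1\}$ is of this kind. Indeed, let $B$ be the smallest normal closed subgroup of $G$ containing $I$. Then $I\not\subseteq\Phi(B)$, so $I\not\subseteq\Phi(B)W$ for some $W\in\mathcal{N}$, and $N\defeq BW$ satisfies $\Phi(N)\subseteq\Phi(B)W$.
\end{rem}

\section{Classical properties of the absolute Galois group of $\Q$}

This section collects what we need to know about $G_\Q$. We use the following two facts from class field theory.
\begin{itemize}
\item[(L)] For a finite extension $E$ of $\Q_p$, the invariant map identifies $\Br(E)$ with $\Q/\Z$, and restriction to a finite extension $E_1$ becomes multiplication by $[E_1:E]$. If $E/\Q_p$ is Galois, then the reciprocity map $E^\times\to G_E^{\ab}$ is injective and $\Gal(E/\Q_p)$-equivariant [cf.\ \cite{Se}, Chapters XI, XIII, XIV].
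\item[(G)] For a totally imaginary number field $k$, localization identifies $\Br(k)$ with the subgroup of $\bigoplus_{\mathfrak{p}}\Br(k_{\mathfrak{p}})$ on which the sum of the invariants is zero [cf.\ \cite{NSW}, Theorem 8.1.17].
\end{itemize}
For a profinite group $A$, write $H^2(A)\defeq H^2(A,\Z/l\Z)$, with trivial action. Fix an isomorphism $\Z/l\Z\cong\mu_l$. If $A\subseteq G_0$ is closed, then $H^2(A)$ is the $l$-torsion of the Brauer group of the fixed field of $A$. Moreover, $H^2$ turns decreasing intersections of closed subgroups into direct limits [cf.\ \cite{NSW}, Proposition 1.5.1]. Thus (L) gives, for every place $v$ and every closed subgroup $A\subseteq D_v\cap G_0$,
\begin{equation}\label{h2}
\#H^2(A)=
\begin{cases}
l&\text{if }l^\infty\nmid[D_v:A],\\
1&\text{if }l^\infty\mid[D_v:A].
\end{cases}
\end{equation}

\begin{lem}[Neukirch; cf.\ \cite{N}; \cite{NSW}, \S 12.1]\label{neukirch}
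Let $A\subseteq G_0$ be a closed subgroup such that $\#H^2(A_1)=l$ for every open subgroup $A_1\subseteq A$. Then $A\subseteq D_w$ for some place $w$.
\end{lem}

\begin{proof}
Write the fixed field of $A$ as a union of number fields $k_1\subseteq k_2\subseteq\cdots$ containing $\mu_{l^2}$, with $k_1$ so large that some $c\in H^2(G_{k_1})$ has nonzero restriction to $A$. By (G), the primes of $k_i$ at which $c$ is locally nonzero form a finite nonempty set. These sets form an inverse system, so there is a place $w$ lying over a member of each. Then $c$ is nonzero on every $G_{k_i}\cap D_w$, hence on $A\cap D_w$. By \eqref{h2}, we have $l^\infty\nmid[D_w:A\cap D_w]$.

Suppose that some element of $A$ moves $w$ to a place $u\neq w$. By conjugation, $l^\infty\nmid[D_u:A\cap D_u]$. Choose a number field $k$ on which $w$ and $u$ differ, and put $A_1\defeq A\cap G_k$. By (G), a class in $H^2(G_{kk_i})$ may be prescribed freely at two primes, since the sum of the invariants can be corrected at a third. Passing to the limit, we see that the restriction map
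\[
H^2(A_1)\to H^2(A_1\cap D_w)\oplus H^2(A_1\cap D_u)
\]
is surjective. But the source has order $l$, while the target has order $l^2$ by \eqref{h2}. Therefore $A$ fixes $w$.
\end{proof}

\begin{lem}\label{local}
Let $v$ be a place with $p\defeq p_v\neq l$.
\begin{enumerate}
\item If $D\subseteq D_v$ is a nontrivial normal closed subgroup, then $D''\neq\{1\}$.
\item Two $l$-elements of $D_v$ with the same image under $\chi$ are congruent modulo $I_v$.
\item Let $S\subseteq D_v$ be a pro-$l$ closed subgroup. Then $S\cap I_v$ is torsion-free, and $sts^{-1}=t^{\chi(s)}$ for $s\in S$, $t\in S\cap I_v$. If $S$ is a Sylow $l$-subgroup of an open subgroup of $D_v$, then $S$ is nonabelian.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), it is enough to show that an abelian normal closed subgroup $A\subseteq G_{\Q_p}$ is trivial. Let $a\in A$, and let $E/\Q_p$ be a finite Galois extension. For $y\in G_E$, the commutator $aya^{-1}y^{-1}$ lies in $A$, hence commutes with $a$. So $(a-1)^2$ annihilates $G_E^{\ab}$. By (L), it annihilates $E^\times$. The exponential embeds $p^2\mathcal{O}_E$ equivariantly in $E^\times$, so $(a-1)^2$ also annihilates the $\Q_p$-vector space $E$. A unipotent operator of finite order in characteristic $0$ is the identity. Thus $a$ acts trivially on every $E$, and $a=1$.

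For (ii), note that $\chi|_{D_v}$ factors through $D_v/I_v\cong\widehat{\Z}$ and sends the Frobenius element to $p$, which has infinite order in $\Z_l^\times$. Since $\Z_l^\times$ has an open pro-$l$ subgroup, the factor $\Z_l$ of $\widehat{\Z}$ has infinite image. Hence $\chi$ is injective on this factor, which contains the images of all $l$-elements.

For (iii), we have $S\cap P_v=\{1\}$, so $S\cap I_v$ embeds $S$-equivariantly in $\Z_l(1)$. This gives the first assertion. If $S$ is a Sylow $l$-subgroup of an open subgroup, then both $S\cap I_v$ and the image of $S$ in $D_v/I_v$ are nontrivial, because $l^\infty$ divides the orders of $I_v$ and $D_v/I_v$. So $\chi(S)\neq\{1\}$ by (ii), and $S$ acts nontrivially on $S\cap I_v$.
\end{proof}

\begin{lem}[cf.\ \cite{So}]\label{kummer}
Let $V\subseteq G_0$ be an open subgroup that is normal in $G_\Q$. Write $g\mapsto\overline{g}$ for the projection $G_\Q\to\Gamma\defeq G_\Q/V$. Then there is a surjective homomorphism $\pi$ from $V$ onto the additive group of $(\Z/l^2\Z)[\Gamma]$ such that
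\[
\pi(gxg^{-1})=\overline{g}\cdot\pi(x)\qquad(g\in G_\Q,\ x\in V).
\]
\end{lem}

\begin{proof}
Put $n\defeq l^2$, and let $k\supseteq\mu_n$ be the fixed field of $V$. Choose a prime $\mathfrak{p}$ of $k$ over a prime number that splits completely in $k$. Choose $a\in k^\times$ with valuation $1$ at $\mathfrak{p}$ and $0$ at the other conjugates of $\mathfrak{p}$. Taking valuations, we see that the elements $\gamma(a)$, $\gamma\in\Gamma$, are a basis of a free $\Z/n\Z$-submodule $\Delta\subseteq k^\times/(k^\times)^n$. Kummer theory gives a $G_\Q$-equivariant surjection $V\twoheadrightarrow\Hom(\Delta,\mu_n)$. Let $\lambda\in\Hom(\Delta,\mu_n)$ send $a$ to a generator $\zeta$ of $\mu_n$ and the other basis elements to $1$. Then $\gamma\lambda$ sends $\gamma(a)$ to $\gamma(\zeta)$ and the other basis elements to $1$. Hence $\Hom(\Delta,\mu_n)$ is the free $(\Z/n\Z)[\Gamma]$-module on $\lambda$.
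\end{proof}

\section{The Neukirch-Uchida theorem for $l$-quasi-number fields}

In this section, we prove Theorem \ref{thmB} and Corollary \ref{corC}. Fix an $l$-quasi-number field $K$ and an injective homomorphism $\varphi:G_K\hookrightarrow G_\Q$.

Let $L$ be the Galois closure of $K$ over $\Q$. Since $l^\infty\nmid[L:\Q]$, there is a number field $k\subseteq L$ with $l\nmid[L:k]$. By the continuity of $\varphi$, we may choose a normal open subgroup $U$ of $G_\Q$ such that
\[
U\subseteq G_k\cap G_0,\qquad\varphi(G_K\cap U)\subseteq G_0.
\]
Put $N\defeq G_L\cap U\subseteq G_K$. Then $N$ is normal in $G_\Q$, and $U/N$ embeds in $\Gal(L/k)$, so that $l\nmid[U:N]$. In particular, \textit{every $l$-element of $U$ lies in $N$}, hence in the domain of $\varphi$.

\begin{lem}\label{frob}
Let $v$ be a place with $p_v\neq l$; $y\in D_v\cap U$ an $l$-element. Then some $G_\Q$-conjugate of $\varphi(y)$ lies in $yI_v$.
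\end{lem}

\begin{proof}
Put $D\defeq D_v\cap N$, a normal closed subgroup of $D_v$ with $l^\infty\nmid[D_v:D]$. Let $S$ be a Sylow $l$-subgroup of $D_v\cap U$ containing $y$. Then $S\subseteq D$, and $S$ is nonabelian [cf.\ Lemma \ref{local}, (iii)].

By \eqref{h2}, the group $H^2$ of every open subgroup of $D$ has order $l$. The same is true of the isomorphic group $\varphi(D)\subseteq G_0$, so $\varphi(D)\subseteq D_w$ for some place $w$ [cf.\ Lemma \ref{neukirch}]. The group $D''\subseteq P_v$ is nontrivial [cf.\ Lemma \ref{local}, (i)], and $\varphi$ embeds it in $D_w''\subseteq P_w$. Hence $p_w=p_v$, and $D_w$ is conjugate to $D_v$. Composing $\varphi|_D$ with an inner automorphism of $G_\Q$, we obtain an injective homomorphism $\psi:D\hookrightarrow D_v$.

Let $t\neq1$ be a commutator of two elements of $S$. Then $t\in S\cap I_v$ and $1\neq\psi(t)\in\psi(S)\cap I_v$. Lemma \ref{local}, (iii), applied to $S$ and to $\psi(S)$, gives
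\[
\psi(t)^{\chi(y)}=\psi(yty^{-1})=\psi(t)^{\chi(\psi(y))},
\]
and hence $\chi(\psi(y))=\chi(y)$. By Lemma \ref{local}, (ii), we conclude that $\psi(y)\in yI_v$.
\end{proof}

\begin{prop}\label{conj}
For every $l$-element $x\in U$, the element $\varphi(x)$ is conjugate to $x$ in $G_\Q$.
\end{prop}

\begin{proof}
Conjugacy classes are closed, so it suffices to prove this modulo an arbitrary normal open subgroup $W\subseteq G_\Q$. Choose a normal open subgroup $W_1$ of $G_\Q$ with $W_1\subseteq W\cap U$ and $\varphi(G_K\cap W_1)\subseteq W$. By Tchebotarev's density theorem, every element of $G_\Q/W_1$ is a Frobenius element over infinitely many unramified prime numbers. So there are a place $v$, with $p_v\neq l$ and $I_v\subseteq W_1$, and an element $y\in D_v\cap xW_1$. As $x=x_l$, we may replace $y$ by $y_l$. Then $y$ is an $l$-element of $U$, and $x^{-1}y\in G_K\cap W_1$. Modulo $W$, we therefore have $x\equiv y$ and $\varphi(x)\equiv\varphi(y)$, while $\varphi(y)$ is conjugate to $y$ by Lemma \ref{frob}.
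\end{proof}

\begin{thm}\label{main}
There is a unique $\sigma\in G_\Q$ such that $\varphi(h)=\sigma h\sigma^{-1}$ for all $h\in G_K$.
\end{thm}

\begin{proof}
Let $V\subseteq U$ be an open subgroup that is normal in $G_\Q$, and let $\Gamma$, $\pi$ be as in Lemma \ref{kummer}. The target of $\pi$ is an $l$-group, so $\pi$ takes the same value on an element and on its $l$-part. In particular, there is an $l$-element $x\in V$ such that $\pi(x)$ is the unit element $1$ of the group ring. By Proposition \ref{conj}, there is $\sigma\in G_\Q$ such that the homomorphism $\psi:h\mapsto\sigma^{-1}\varphi(h)\sigma$ fixes $x$.

Let $h\in G_K$, and put $y\defeq xhx^{-1}h^{-1}\in G_K\cap V$. Then $\psi(y)=x\psi(h)x^{-1}\psi(h)^{-1}\in V$, and
\[
\pi(y_l)=\pi(y)=1-\overline{h},\qquad\pi(\psi(y_l))=\pi(\psi(y))=1-\overline{\psi(h)}.
\]
By Proposition \ref{conj}, the element $\psi(y_l)$ is conjugate to $y_l$. So there is $\delta\in\Gamma$ with
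\[
1-\overline{\psi(h)}=\delta-\delta\overline{h}\qquad\text{in }(\Z/l^2\Z)[\Gamma].
\]
If both sides vanish, then $\overline{\psi(h)}=1=\overline{h}$. If not, each side has exactly two nonzero coefficients, namely $1$ and $-1$. These are distinct in $\Z/l^2\Z$, so $\delta=1$, and again $\overline{\psi(h)}=\overline{h}$. Thus the closed set
\[
\{\sigma\in G_\Q\mid\sigma^{-1}\varphi(h)\sigma\in hV\text{ for all }h\in G_K\}
\]
is nonempty. These sets decrease with $V$, so by compactness they have a common element. This proves existence.

For uniqueness, let $\tau\in G_\Q$ centralize $G_K$. With $V$ and $x$ as above, we have $x\in G_K$, so $\overline{\tau}=\pi(\tau x\tau^{-1})=\pi(x)=1$. Hence $\tau$ lies in every $V$, and $\tau=1$.
\end{proof}

\begin{cor}\label{bij}
Let $K_1$ be an $l$-quasi-number field; $K_2$ any algebraic extension of $\Q$. Then passage to absolute Galois groups gives a bijection
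\[
\Isom(K_2,K_1)\overset{\sim}{\to}\OutIsom(G_{K_1},G_{K_2}).
\]
Consequently, the profinite group $G_{K_1}$ determines $K_1$ up to isomorphism among all algebraic extensions of $\Q$.
\end{cor}

\begin{proof}
Let $X$ be the set of $\sigma\in G_\Q$ such that $\sigma(K_1)=K_2$, or equivalently, $\sigma G_{K_1}\sigma^{-1}=G_{K_2}$. The map $\sigma\mapsto\sigma^{-1}|_{K_2}$ identifies $G_{K_2}\backslash X$ with $\Isom(K_2,K_1)$, and the map in the statement sends the class of $\sigma$ to the class of conjugation by $\sigma$. By Theorem \ref{main}, conjugation defines a bijection $X\overset{\sim}{\to}\Isom(G_{K_1},G_{K_2})$. This bijection is $G_{K_2}$-equivariant, and the corollary follows on passing to orbits.
\end{proof}

\begin{rem}
Two further results concern pairs of fields each of which is an $l$-quasi-number field for \textit{some} $l$. One is \cite{MST}, Corollary E, on finite extensions of proper subfields of the cyclotomic $\widehat{\Z}$-extension of $\Q$. The other is the theorem of Ozaki quoted in \cite{MST}, Remark 4.12.1, which is only partly covered by Theorem \ref{MSTD}. Both are special cases of Corollary \ref{bij}.
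\end{rem}

\end{document}
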